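\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SpO}{\mathsf{Sp}^{\mathrm O}}
\newcommand{\Coalg}{\mathbf{Coalg}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\coalg}{\text{-}\mathsf{coalg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PP}{\mathcal P}
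\newcommand{\OO}{\mathcal O}
\newcommand{\bS}{\mathbb S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Si}{\Sigma^\infty_+}
\DeclareMathOperator*{\colim}{colim}

\title{Rectification of coalgebras in orthogonal spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P42, 55P43, 18N70, 18N40, 16T15}

\begin{document}

\begin{abstract}
We prove that connective coalgebra spectra over any $\infty$-operad are modelled by strict coalgebras in orthogonal spectra. The point-set operad is cofibrant and \emph{delayed}: its $q$-cells are attached in level at least $q+1$. More generally, each fixed lower bound on homotopy groups can be reached by a longer delay. We also show that both restrictions are needed. No operad of spaces rectifies all connective $\E_n$-coalgebras, for $1\le n\le\infty$. For finite $n$, there is an unbounded $\E_n$-coalgebra which cannot be rectified over any operad, in either orthogonal or symmetric spectra. In particular, rectification over cofibrant operads fails for coalgebras under the hypotheses of Lurie's rectification theorem for algebras.
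\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rectification over a field}
Let $\mathscr O$ be an $\infty$-operad and $\mathbf C$ a symmetric monoidal $\infty$-category. The $\mathscr O$-coalgebras in $\mathbf C$ form the $\infty$-category
\[
\Coalg_{\mathscr O}(\mathbf C)=\Alg_{\mathscr O}(\mathbf C^{\op})^{\op}.
\]
Suppose that $\mathbf C$ comes from a monoidal model category. The rectification problem asks whether $\Coalg_{\mathscr O}(\mathbf C)$ is a localization of the category of strict coalgebras over a point-set operad. Petersen, Roca i Lucio and Yalin \cite{PRY} answer this for cofibrant operads in chain complexes over a field, as conjectured by Le Grignou and Lejay \cite{LL}. They expect a version beyond the differential graded setting, for instance under the hypotheses of Lurie's theorem for associative algebras \cite[Theorem 4.1.8.4]{HA}.

\subsection{Rectification over the sphere}
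The basic case outside homological algebra is that of spectra. A theory of $\E_\infty$-coalgebras over the sphere was already sought by Arone, Klein and Thomason in 1995, with a view to recognizing suspension spectra; see the appendix of \cite{KP}. The literature on the standard models has been negative. P\'eroux and Shipley \cite{PS} proved that strictly coassociative counital coalgebras in these models are cocommutative, and P\'eroux \cite{Per} deduced that they have the wrong homotopy theory.

The natural response is to use a cofibrant operad. But there is a second difficulty, which is invisible over a field. A smash power $X^{\wedge r}$ of orthogonal spectra is almost never fibrant, so a stable map $X\to X^{\wedge r}$ need not be represented by an actual map. Replacing $X^{\wedge r}$ fibrantly destroys the composition of cooperations. Replacing $X$ changes the source and the target at once.

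We resolve this by modifying the operad. Let $\bS_k=F_kS^k$ be the model of the sphere spectrum which is freely generated in level $k$. A map $\bS_k\wedge X\to X^{\wedge r}$ may send level $v$ of $X$ to level $v+k$ of $X^{\wedge r}$. We think of it as a cooperation with delay $k$.

\subsection{Main results}
Every one-coloured $\infty$-operad $\mathscr O$ is presented by a topological cell operad $\OO$. A \emph{cell model} of $\OO$ is an operad $\PP\simeq\Si\OO$ in orthogonal spectra with a cell $\bS_k\wedge D^q_+$ for each cell $D^q$ of $\OO$, where $k$ may depend on the cell (Definition \ref{def:delayed}). Given an integer $b\ge0$, we call $\PP$ \emph{$b$-delayed} if each $q$-cell of arity $r$ satisfies
\begin{equation}\label{eq:delay}
k\ \ge\ q+1+4br .
\end{equation}
We write $\PP\coalg$ for the category of strict $\PP$-coalgebras whose underlying orthogonal spectrum is cofibrant, and $\mathsf W$ for the stable equivalences. The subscript $\ge-b$ means that $\pi_i=0$ for $i<-b$.

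\begin{theoremintro}\label{thm:A}
Let $\OO$ be a cell operad presenting a one-coloured $\infty$-operad $\mathscr O$, and let $b\ge 0$. Then $\OO$ has a $b$-delayed cell model. For every such model $\PP$, the comparison functor is an equivalence of $\infty$-categories
\[
\PP\coalg_{\ge-b}\,[\mathsf W^{-1}]\ \simeq\ \Coalg_{\mathscr O}(\Sp)_{\ge-b}.
\]
\end{theoremintro}

There is no hypothesis of finiteness, conilpotence or simple connectivity, and counits are allowed. Thus the theorem covers all connective $\E_n$-coalgebras, for $1\le n\le\infty$. Sometimes the model is completely explicit. Connective non-counital $\E_1$-coalgebras are modelled by orthogonal spectra with compatible maps
\[
\bS_{r-1}\wedge (K_r)_+\wedge X\longrightarrow X^{\wedge r},\qquad r\ge2,
\]
where $K_r$ is Stasheff's associahedron (Example \ref{ex:stasheff}).

The next two theorems show that the delay and the lower bound cannot be dropped. Both hold for the unital and for the non-unital $\E_n$-operad. A \emph{model} of $\mathscr O$ is any operad in orthogonal spectra with cofibrant terms, together with a weak equivalence to the suspension spectrum of $\mathscr O$; see \S\ref{ss:comparison}. A coalgebra is \emph{rectifiable over $\PP$} if it lies in the essential image of $\PP\coalg$.

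\begin{theoremintro}\label{thm:B}
Let $1\le n\le\infty$, and let $\OO$ be a topological operad with cofibrant terms presenting $\E_n$. There is a connective $\E_n$-coalgebra which is not rectifiable over $\Si\OO$. For $n=1$ one can take the dual of the matrix ring $M_2(\bS)$.
\end{theoremintro}

\begin{theoremintro}\label{thm:C}
Let $1\le n<\infty$.
\begin{enumerate}
\item For each model $\PP$ of $\E_n$, there is a bounded below $\E_n$-coalgebra which is not rectifiable over $\PP$. For $n=1$ it can be taken to be a finite spectrum.
\item There is an $\E_n$-coalgebra which is not rectifiable over any model of $\E_n$.
\end{enumerate}
\end{theoremintro}

Theorems \ref{thm:B} and \ref{thm:C} hold in symmetric spectra as well. Since symmetric spectra satisfy Lurie's hypotheses, the main theorem of \cite{PRY} does not extend to that generality (Corollary \ref{cor:symmetric}).

\subsection{Some ideas of the proofs}
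A cell of an orthogonal spectrum has a level $v$ and an unstable dimension $m$. Everything takes place near the line $m=2v$, which is the boundary of the Freudenthal range. The proof of Theorem \ref{thm:A} has three steps.
\begin{enumerate}
\item A spectrum whose cells lie above this line is fibrant in a range. Unlike fibrancy, this property is stable under smash products.
\item A bounded below spectrum has a model which is built from cells below the line, and is homotopy equivalent to one built from cells above a parallel line. This model can serve as both source and target.
\item The delay \eqref{eq:delay} covers the gap between the two lines and the dimension of the operation. A coherent structure can then be made strict one cell of the operad at a time, relative to any strict subcoalgebra.
\end{enumerate}
The induction over the cells of the operad is taken from \cite{PRY}, although we use none of the theorems of that paper. To pass from step (3) to an equivalence of $\infty$-categories we use Waldhausen's approximation argument, in the form given by Cisinski \cite{Cis}. Letting maps be defined later than cells goes back to Boardman and Adams \cite{Ada}. The coefficients $\bS_{r-1}$ above are akin to the sphere operad of Arone and Kankaanrinta \cite{AK}.

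For the obstructions, observe that an $s$-fold iterate of a cooperation of delay $k$ has delay linear in $s$, whereas a class of degree $-t$ needs level at least $t$. The special role of level zero in Theorem \ref{thm:B} is the phenomenon exploited in \cite{PS}.

\subsection{Perspectives}
We leave two questions open. The first is whether Theorem \ref{thm:C} holds for $n=\infty$; the invariant we use is a binary operation on rational cohomology, and it gives no obstruction there. The second is whether Theorem \ref{thm:A} holds in symmetric spectra. Our proof uses the connectivity of Stiefel manifolds.

\subsection*{Conventions}
Spaces are compactly generated weak Hausdorff. A map is \emph{$N$-connected} if it is bijective on $\pi_i$ for $i<N$ and surjective on $\pi_N$, at all base points. The condition is empty for $N<0$. Operads are symmetric and one-coloured, and may have operations of arity zero. We write $\SpO$ for the category of orthogonal spectra and $\Sp$ for the $\infty$-category of spectra. Homology and cohomology have rational coefficients.

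\section{Point-set coalgebras in orthogonal spectra}

\subsection{Levels and cells}
We recall some facts from \cite{MMSS}. Write $X_v=X(\R^v)$, and let $F_v$ be the left adjoint of $X\mapsto X_v$, viewed as a functor to based spaces. Then
\[
F_uA\wedge F_vB\cong F_{u+v}(A\wedge B),\qquad (F_uA)_v=\mathbf O(u,v)\wedge A .
\]
Here $\mathbf O(u,v)$ is a point if $u>v$. Otherwise it is the Thom space of the orthogonal complement bundle, of rank $v-u$, over the Stiefel manifold $V_u(\R^v)$. The canonical maps $\lambda_k\colon\bS_k=F_kS^k\to\bS$ are stable equivalences.

A \emph{cell of type $(v,m)$} is the map $F_v(S^{m-1}_+)\to F_v(D^m_+)$. We call $v$ its level. The pushout product of two cells is a cell, and the types add. Cofibrations are the retracts of relative cell complexes. With the stable equivalences they form a symmetric monoidal model structure, whose fibrant objects are the $\Omega$-spectra and whose unit is cofibrant. A level equivalence between cofibrant spectra is a homotopy equivalence.

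\begin{definition}[Early spectrum]
Let $\gamma\ge0$. A cofibrant spectrum is \emph{$\gamma$-early} if it is homotopy equivalent to a cell complex all of whose cells have a type $(v,m)$ with $m\ge 2v-\gamma$.
\end{definition}

The sphere is $0$-early. Since types add, the smash product of a $\gamma$-early and a $\gamma'$-early spectrum is $(\gamma+\gamma')$-early.

\begin{lemma}\label{lem:early}
Let $Z$ be $\gamma$-early, and let $Z\to RZ$ be a stable equivalence to an $\Omega$-spectrum.
\begin{enumerate}
\item The structure map $\Sigma Z_{v-1}\to Z_v$ is $(2v-\gamma-1)$-connected, for $v\ge1$.
\item The map $Z_v\to (RZ)_v$ is $(2v-2\gamma-1)$-connected, for $v\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z$ is a cell complex as in the definition.

(1) For $u<v$, the map $\sigma\colon\Sigma\mathbf O(u,v-1)\to\mathbf O(u,v)$ is the inclusion of the Thom space of the bundle restricted to $V_u(\R^{v-1})$. Since $V_u(\R^w)$ is $(w-u-1)$-connected, the pair $(V_u(\R^v),V_u(\R^{v-1}))$ is $(v-u-1)$-connected. So, up to homotopy, $\sigma$ attaches cells of dimension at least $2(v-u)$. This also holds for $u=v$, and $\sigma$ is an isomorphism for $u>v$.

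The map $\Sigma Z_{v-1}\to Z_v$ is a transfinite composite with one step for each cell of $Z$. For a cell of type $(u,m)$, this step is a cobase change of the pushout product of $\sigma$ with $S^{m-1}_+\to D^m_+$. Up to homotopy, it attaches cells of dimension at least $m+2(v-u)\ge2v-\gamma$.

(2) There is nothing to prove if $v\le\gamma$, so let $v>\gamma$. A cell of type $(u,m)$ contributes cells of dimension at least $m+v-u\ge v-\gamma$ to $Z_v$. Hence $Z_v$ is $(v-\gamma-1)$-connected. By Freudenthal's theorem and (1), the composite $Z_v\to\Omega\Sigma Z_v\to\Omega Z_{v+1}$ is $(2v-2\gamma-1)$-connected. The later maps $\Omega^jZ_{v+j}\to\Omega^{j+1}Z_{v+j+1}$ are at least as connected. Their homotopy colimit is equivalent to $(RZ)_v$.
\end{proof}

\begin{lemma}[Lifting]\label{lem:lift}
Let $Z$ be $\gamma$-early. Let $A\to B$ be a relative cell complex of cofibrant spectra whose cells have types $(w,m)$ with $m\le2w-2\gamma-1$, and let $g\colon A\to Z$ be a map. Then each component of the homotopy fibre over $g$ of
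\[
\Map_{\Sp}(B,Z)\longrightarrow\Map_{\Sp}(A,Z)
\]
contains a strict extension $B\to Z$ of $g$.
\end{lemma}

\begin{proof}
This homotopy fibre is the space of maps $h\colon B\to RZ$ extending $A\to Z\to RZ$. We must lift $h$ to $Z$, up to homotopy relative to $A$. Proceed by induction over the cells, using the homotopy extension property. For a cell of type $(w,m)$, one has to solve a homotopy lifting problem for $S^{m-1}\to D^m$ against $Z_w\to(RZ)_w$. The latter map is $m$-connected by Lemma \ref{lem:early}.
\end{proof}

The next statement is step (2) of the introduction. Note that no condition is imposed on the cells of $X$.

\begin{proposition}[Factorization]\label{prop:factor}
Let $X$ be cofibrant, let $b\ge0$, and let $Y$ be an $\Omega$-spectrum with $\pi_iY=0$ for $i<-b$. Every map $X\to Y$ factors as $X\to X'\to Y$, where:
\begin{enumerate}
\item $X\to X'$ is a relative cell complex whose cells have types $(v,m)$ with $m\le2v$;
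\item $X'\to Y$ is a stable equivalence;
\item $X'$ is $2b$-early.
\end{enumerate}
\end{proposition}

\begin{proof}
Attaching a cell of type $(v,m)$ does not change the levels below $v$, and changes level $v$ by cells of dimension at least $m$. So we can carry out CW approximation one level at a time. For $v=0,1,2,\dots$ in turn, attach cells of types $(v,0),\dots,(v,2v)$ to make the map to $Y$ $2v$-connected in level $v$. This gives (1). It also gives (2), because $\pi_dX'=\colim_v\pi_{d+v}X'_v$ and $d+v<2v$ for large $v$.

Put $N_v=2v-2b-1$. We claim that $\Sigma X'_{v-1}\to X'_v$ is $N_v$-connected for all $v\ge1$. We may assume $v>b$. Then $Y_v$ is $(v-b-1)$-connected, so the counit from the derived suspension $\Sigma\Omega Y_v$ to $Y_v$ is $N_v$-connected. The map $X'_{v-1}\to Y_{v-1}\simeq\Omega Y_v$ is $(2v-2)$-connected, so its suspension is $(2v-1)$-connected. Therefore $\Sigma X'_{v-1}\to Y_v$ is $N_v$-connected. As $X'_v\to Y_v$ is $2v$-connected and $2v>N_v$, the claim follows.

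We now build a cell complex $Z\to X'$, one level at a time, using only cells of types $(v,m)$ with $m\ge2v-2b$. In level zero this is no restriction. Suppose that the cells of level less than $v$ have been attached, so that $Z\to X'$ is a weak equivalence in the levels below $v$. Consider the square
\[
\begin{tikzcd}
\Sigma Z_{v-1}\arrow[r]\arrow[d,"\simeq"']&Z_v\arrow[d]\\
\Sigma X'_{v-1}\arrow[r]&X'_v .
\end{tikzcd}
\]
Both horizontal maps are $N_v$-connected, by Lemma \ref{lem:early}(1) and by the claim. Hence $Z_v\to X'_v$ is $N_v$-connected. We can make it a weak equivalence by attaching cells of types $(v,m)$ with $m\ge N_v+1=2v-2b$. In the end $Z\to X'$ is a level equivalence of cofibrant spectra, which proves (3).
\end{proof}

\subsection{Strict coalgebras}
Let $\PP$ be an operad in $\SpO$.

\begin{definition}[$\PP$-coalgebra]
A \emph{strict $\PP$-coalgebra} is an orthogonal spectrum $X$ with a map of operads from $\PP$ to the coendomorphism operad $\{\mathrm{Hom}(X,X^{\wedge r})\}_{r\ge0}$. We write its structure maps as $\PP(r)\wedge X\to X^{\wedge r}$. The category $\PP\coalg$ consists of those with $X$ cofibrant.
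\end{definition}

\begin{lemma}\label{lem:cofcat}
The category $\PP\coalg_{\ge-b}$ is a category of cofibrant objects, whose cofibrations and weak equivalences are those of the underlying spectra.
\end{lemma}

\begin{proof}
Colimits of coalgebras are computed on underlying spectra. Pushouts along cofibrations preserve cofibrancy and the lower bound on homotopy groups. It remains to produce cylinders. The diagonals $I\to I^r$ make $X\wedge I_+$ into a $\PP$-coalgebra, and $X\vee X\to X\wedge I_+\to X$ are coalgebra maps. This is the cylinder used for strictly coassociative coalgebras in \cite[\S5]{Per}.
\end{proof}

\subsection{Delayed operads}
A topological \emph{cell operad} is the colimit $\OO=\OO_\kappa$ of a continuous well-ordered sequence $(\OO_\alpha)_{\alpha\le\kappa}$ of the following kind. The operad $\OO_0$ is trivial. The operad $\OO_{\alpha+1}$ is obtained from $\OO_\alpha$ by freely attaching a $q$-cell in some arity $r$, along a map $\varphi\colon S^{q-1}\to\OO_\alpha(r)$. We denote by $\chi\colon D^q\to\OO_{\alpha+1}(r)$ its characteristic map.

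\begin{definition}[Cell model]\label{def:delayed}
A \emph{cell model} of $\OO$ is a continuous sequence $(\PP_\alpha)_{\alpha\le\kappa}$ of operads in $\SpO$, with compatible termwise stable equivalences $\varepsilon_\alpha\colon\PP_\alpha\to\Si\OO_\alpha$, such that $\PP_0$ is trivial and the following hold for every $\alpha<\kappa$.
\begin{enumerate}
\item For some $k\geq0$, the operad $\PP_{\alpha+1}$ is obtained by freely attaching $E_1=\bS_k\wedge D^q_+$ in arity $r$, along a map from $E_0=\bS_k\wedge S^{q-1}_+$ to $\PP_\alpha(r)$.
\item The resulting map of pairs $(E_1,E_0)\to(\Si\OO_{\alpha+1}(r),\Si\OO_\alpha(r))$ is homotopic to $\lambda_k\wedge\chi_+$.
\end{enumerate}
We write $\PP=\PP_\kappa$. The model is \emph{$b$-delayed} if \eqref{eq:delay} holds for each cell.
\end{definition}

Operads in $\SpO$ form a semi-model category with termwise weak equivalences \cite{Spi}, \cite[\S12.2]{Fre}. The operads $\PP_\alpha$ and $\Si\OO_\alpha$ are cofibrant in it. Cofibrant operads have cofibrant terms, cofibrations between them are termwise cofibrations, and they satisfy the gluing lemma.

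\begin{proposition}\label{prop:exist}
Every cell operad has a $b$-delayed cell model.
\end{proposition}

\begin{proof}
At limit ordinals, take colimits. Suppose that $\varepsilon_\alpha$ has been constructed. For a finite complex $K$ and an orthogonal spectrum $Z$, the stable homotopy classes of maps $\Si K\to Z$ form the group
\[
\colim_k\,[S^k\wedge K_+,Z_k]=\colim_k\,[\bS_k\wedge K_+,Z],
\]
where the brackets denote ordinary homotopy classes. As $\varepsilon_\alpha$ is a stable equivalence, for all large $k$ there are a map $\psi\colon E_0\to\PP_\alpha(r)$ and a homotopy $H$ from $\varepsilon_\alpha\psi$ to $\lambda_k\wedge\varphi_+$. Choose such a $k$ satisfying \eqref{eq:delay}, and define $\PP_{\alpha+1}$ by attaching $E_1$ along $\psi$.

Let $\mathcal B$ be obtained from $\Si\OO_\alpha$ by attaching $E_1\wedge I_+$ along $H$. Let $\mathcal B_0$ and $\mathcal B_1$ be obtained by attaching only one end of this cylinder. By the gluing lemma, all maps in
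\[
\PP_{\alpha+1}\longrightarrow\mathcal B_0\longrightarrow\mathcal B\longleftarrow\mathcal B_1\longrightarrow\Si\OO_{\alpha+1}
\]
are weak equivalences. Extend $H$ to a homotopy $E_1\wedge I_+\to\Si\OO_{\alpha+1}(r)$ ending at $\lambda_k\wedge\chi_+$. This defines a map $\mathcal B\to\Si\OO_{\alpha+1}$ which extends the last arrow, and is therefore a weak equivalence. Its restriction to $\PP_{\alpha+1}$ is the required $\varepsilon_{\alpha+1}$.
\end{proof}

\begin{example}[Associahedra]\label{ex:stasheff}
Stasheff's non-symmetric operad $(K_r)_{r\ge1}$ has one cell $K_r\cong D^{r-2}$ for each $r\ge2$. Index the coordinates of $\R^{r-1}$ by the gaps between $r$ consecutive inputs. The gaps of a composite operation are the disjoint union of the gaps of the two factors. This gives associative isomorphisms $\circ_i\colon\bS_{r-1}\wedge\bS_{s-1}\cong\bS_{r+s-2}$, compatible with the maps $\lambda$. Since they are isomorphisms, the operad
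\[
\PP(r)=\bS_{r-1}\wedge(K_r)_+
\]
is built by attaching one cell $\bS_{r-1}\wedge D^{r-2}_+$ for each $r\ge2$. Its symmetrization is a cell model with $k=q+1$ for every cell. It is therefore $0$-delayed.
\end{example}

\section{$\infty$-categorical coalgebras and their d\'evissage}

A delayed operad does not come from an operad of spaces on the nose. We therefore need a comparison functor which is defined for operads of spectra, and is natural in the operad.

\subsection{The comparison functor}\label{ss:comparison}
Let $\PP$ be an operad in $\SpO$ with cofibrant terms. Its envelope $\mathsf E_\PP$ is the $\SpO$-enriched symmetric monoidal category with objects $n\ge0$ and
\[
\mathsf E_\PP(m,n)=\bigvee_{f\colon\underline m\to\underline n}\ \bigwedge_{i=1}^n\PP(f^{-1}(i)).
\]
Let $\mathsf M_\PP$ be the category of enriched functors $\mathsf E_\PP\to\SpO$, with Day convolution and the projective model structure \cite[\S6]{SS}. Put $h_n=\mathsf E_\PP(n,-)$. The generating (acyclic) cofibrations are those of $\SpO$ smashed with the $h_n$, and $h_m\otimes h_n\cong h_{m+n}$. So $\mathsf M_\PP$ is a symmetric monoidal model category with cofibrant unit $h_0$. Localizing its cofibrant objects gives a stable presentably symmetric monoidal $\infty$-category $\mathbf M_\PP$ \cite[\S4.1.7]{HA}, compactly generated by the $h_n$. We set
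\[
\mathbf C(\PP)=\Fun^{\otimes,L}(\mathbf M_\PP,\Sp),
\]
the $\infty$-category of symmetric monoidal functors preserving colimits. The underlying spectrum of $F\in\mathbf C(\PP)$ is $F(h_1)$.

An object $X$ of $\PP\coalg$ defines a symmetric monoidal left Quillen functor
\[
\mathsf M_\PP\longrightarrow\SpO,\qquad M\longmapsto\int^{n}M(n)\wedge X^{\wedge n},
\]
which sends $h_n$ to $X^{\wedge n}$. Coalgebra maps give monoidal natural transformations. Passing to localizations, we obtain the \emph{comparison functor}
\[
\Phi\colon\PP\coalg\longrightarrow\mathbf C(\PP).
\]
A map $\PP\to\PP'$ induces a symmetric monoidal left Quillen functor $\mathsf M_\PP\to\mathsf M_{\PP'}$, and $\Phi$ is natural for the resulting restriction functors. If $\PP\to\PP'$ is a weak equivalence, then $\mathbf M_\PP\to\mathbf M_{\PP'}$ matches the compact generators and their mapping spectra. In that case $\mathbf C(\PP')\simeq\mathbf C(\PP)$.

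\begin{proposition}\label{prop:lurie}
Let $\OO$ be a topological operad with cofibrant terms, presenting the $\infty$-operad $\mathscr O$. Then $\mathbf C(\Si\OO)\simeq\Coalg_{\mathscr O}(\Sp)$, naturally in $\OO$ and over $\Sp$.
\end{proposition}

\begin{proof}
The coherent nerve of the topological envelope of $\OO$ is the monoidal envelope $\Env(\mathscr O)$ of \cite[\S2.2.4]{HA}. The topologically enriched symmetric monoidal functor $n\mapsto h_n$ induces a symmetric monoidal functor $\Env(\mathscr O)^{\op}\to\mathbf M_{\Si\OO}$. By \cite[\S\S4.8.1--4.8.2]{HA}, the free stable presentably symmetric monoidal $\infty$-category on its source is $\Fun(\Env(\mathscr O),\Sp)$ with Day convolution. The induced functor from there to $\mathbf M_{\Si\OO}$ matches the compact generators and their mapping spectra, so it is an equivalence. Hence
\[
\mathbf C(\Si\OO)\simeq\Fun^\otimes(\Env(\mathscr O)^{\op},\Sp)\simeq\Alg_{\mathscr O}(\Sp^{\op})^{\op}.\qedhere
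\]
\end{proof}

A \emph{model} of $\mathscr O$ is an operad $\PP$ with cofibrant terms, together with a zigzag of weak equivalences through such operads to some $\Si\OO$ as in the proposition. For a model, we regard $\Phi$ as a functor to $\Coalg_{\mathscr O}(\Sp)$. The forgetful functor from this $\infty$-category to $\Sp$ is conservative and creates colimits, by the dual of \cite[\S3.2.2]{HA}.

\subsection{D\'evissage}
For a spectrum $E$, let $\mathbf L_r(E)$ be the $\infty$-category of spectra $X$ with a map $E\otimes X\to X^{\otimes r}$. Precisely, it is the pullback of $\Sp^{\Delta^1}\to\Sp\times\Sp$ along $X\mapsto(E\otimes X,X^{\otimes r})$. A map $E\to\PP(r)$ gives a functor $\mathbf C(\PP)\to\mathbf L_r(E)$, by applying $F\in\mathbf C(\PP)$ to
\[
E\wedge h_1\longrightarrow\PP(r)\wedge h_1\longrightarrow h_r=h_1^{\otimes r}.
\]
This is natural in $\PP$ and $E$. For $F=\Phi(X)$ it recovers the strict structure map of $X$, restricted to $E$. Under Proposition \ref{prop:lurie} it recovers the usual action of $\OO(r)$.

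\begin{proposition}\label{prop:devissage}
Let $(\PP_\alpha)$ be a cell model of a cell operad. Then $\mathbf C(\PP_0)\simeq\Sp$, and $\mathbf C(\PP_\beta)\simeq\lim_{\alpha<\beta}\mathbf C(\PP_\alpha)$ for limit ordinals $\beta$. For every cell, the following square is a pullback:
\[
\begin{tikzcd}
\mathbf C(\PP_{\alpha+1})\arrow[r]\arrow[d]&\mathbf L_r(E_1)\arrow[d]\\
\mathbf C(\PP_\alpha)\arrow[r]&\mathbf L_r(E_0).
\end{tikzcd}
\]
\end{proposition}

\begin{proof}
The maps $\varepsilon_\alpha$ and Proposition \ref{prop:lurie} identify $\mathbf C(\PP_\alpha)$ with $\Coalg_{\OO_\alpha}(\Sp)$. By Definition \ref{def:delayed}(2), they identify our square with the one defined by $\chi$, whose right-hand column is $\mathbf L_r(\Si D^q)\to\mathbf L_r(\Si S^{q-1})$.

Topological coloured operads model $\infty$-operads \cite{CM,CHH}, and the pushouts and transfinite composites defining $\OO$ are homotopy colimits. For a symmetric monoidal $\infty$-category $\mathbf D$, the space of maps to $\mathbf D$ turns these into limits. Moreover, a map to $\mathbf D$ from the operad freely generated by a cell complex $K$ in arity $r$ is an object $X$ together with a map $K\to\Map(X^{\otimes r},X)$. Apply this to $\mathbf D=\Fun(\Delta^j,\Sp^{\op})$, with the pointwise tensor product. It shows that the asserted limit diagrams become limit diagrams of spaces after applying $\Map(\Delta^j,-)$, for every $j$. This proves the proposition.
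\end{proof}

\section{Presenting bounded below coalgebras by point-set models}

Throughout this section $\PP$ is a $b$-delayed cell model of $\OO$.

\subsection{Relative rectification}

\begin{theorem}\label{thm:key}
Let $X\in\PP\coalg$, and let $g\colon\Phi(X)\to Y$ be a morphism in $\mathbf C(\PP)$ with $\pi_iY=0$ for $i<-b$. There are a morphism $X\to X'$ in $\PP\coalg$ and an equivalence $\Phi(X')\simeq Y$ under $\Phi(X)$.
\end{theorem}

\begin{proof}
Represent the underlying map of $g$ by a map from $X$ to an $\Omega$-spectrum, and factor it as in Proposition \ref{prop:factor}. We obtain a relative cell complex $i\colon X\to X'$ with cells of types $(v,m)$, $m\le2v$, such that $X'$ is $2b$-early. We must equip $X'$ with a suitable strict structure.

For $\alpha\le\kappa$, let $T_\alpha$ be the \emph{set} of strict $\PP_\alpha$-coalgebra structures on $X'$ for which $i$ is a morphism. Let $S_\alpha$ be the fibre over $i$ of
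\[
\mathbf C(\PP_\alpha)_{\Phi(X)/}\longrightarrow\Sp_{X/}.
\]
It is a space, because the forgetful functor is conservative. The functor $\Phi$ gives a map of towers $T_\bullet\to S_\bullet$. Both towers start at a point and are continuous at limit ordinals; for $S_\bullet$ this is Proposition \ref{prop:devissage}. The morphism $g$ defines a point $y\in S_\kappa$. Our task is to show that its component meets the image of $T_\kappa$.

Fix $\sigma\in T_\alpha$, and let $E_0\to E_1$ be the next cell, with parameters $k,q,r$. Put
\[
A=(E_0\wedge X')\cup_{E_0\wedge X}(E_1\wedge X),\qquad B=E_1\wedge X',\qquad Z=(X')^{\wedge r}.
\]
The structure $\sigma$ and the structure of $X$ together define a map $a\colon A\to Z$. By the universal property of $\PP_{\alpha+1}$, the elements of $T_{\alpha+1}$ over $\sigma$ are the strict extensions of $a$ to $B$.

There is a parallel description of $S_{\alpha+1}$. For any $E$, the fibre of $\mathbf L_r(E)_{X/}\to\Sp_{X/}$ over $i$ is the fibre of $\Map_\Sp(E\otimes X',Z)\to\Map_\Sp(E\otimes X,Z)$ over the structure map of $X$ followed by $i^{\otimes r}$. Also, $A$ is a homotopy pushout. So Proposition \ref{prop:devissage} identifies the fibre of $S_{\alpha+1}\to S_\alpha$ over the image of $\sigma$ with the fibre over $a$ of
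\[
\Map_\Sp(B,Z)\longrightarrow\Map_\Sp(A,Z).
\]
Under these identifications, $\Phi$ sends a strict extension to the stable extension which it represents.

Now $Z$ is $2br$-early. The map $E_0\to E_1$ attaches one cell of type $(k,k+q)$. Hence $A\to B$ is a relative cell complex with cells of types $(k+v,\,k+q+m)$, where $m\le2v$. By \eqref{eq:delay},
\[
k+q+m\ \le\ k+q+2v\ \le\ 2(k+v)-4br-1 .
\]
Lemma \ref{lem:lift} therefore applies: every component of the fibre contains a strict extension.

Let $W_\alpha$ be the homotopy fibre of $T_\alpha\to S_\alpha$ over the image $y_\alpha$ of $y$. A point of $W_\alpha$ is a strict structure $\sigma$ with a path from its image to $y_\alpha$. Transporting $y_{\alpha+1}$ along this path gives a point of the fibre considered above. So we have shown that $W_{\alpha+1}\to W_\alpha$ is surjective on $\pi_0$. The tower $W_\bullet$ is continuous and $W_0$ is contractible. Replace it by a Reedy fibrant tower of Kan complexes. The successor maps are then surjective on vertices, and the maps to the limits at limit ordinals are trivial fibrations. By transfinite induction, $W_\kappa$ is not empty.
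\end{proof}

\subsection{Approximation}
The following is a form of the approximation theorem of \cite[\S7.6]{Cis}. We include the short proof.

\begin{lemma}\label{lem:approx}
Let $G\colon\mathbf A\to\mathbf B$ be a conservative functor which preserves finite colimits, between $\infty$-categories admitting them. Suppose that $\mathbf A_{X/}\to\mathbf B_{GX/}$ is essentially surjective for every $X$. Then $G$ is an equivalence.
\end{lemma}

\begin{proof}
Taking $X$ initial shows that $G$ is essentially surjective. Consider a map $\partial\Delta^j\to\Map(X,Y)$ with an extension $\Delta^j\to\Map(GX,GY)$ of its image. Form the pushout
\[
Z=(\Delta^j\otimes X)\amalg_{\partial\Delta^j\otimes X}Y .
\]
The extension defines a retraction $GZ\to GY$ of $GY\to GZ$. By hypothesis, this retraction is equivalent under $GZ$ to the image of a map $Z\to Z'$. The composite $Y\to Z'$ is inverted by $G$, so it is an equivalence. Thus $\Delta^j\to\Map(X,Z')\simeq\Map(X,Y)$ solves the lifting problem up to homotopy. As $j$ was arbitrary, $\Map(X,Y)\to\Map(GX,GY)$ is an equivalence.
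\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Delayed models exist by Proposition \ref{prop:exist}. We use three standard facts about the localization of a category of cofibrant objects \cite[\S\S7.2, 7.5]{Cis}.
\begin{itemize}
\item It has finite colimits.
\item Each of its morphisms has the form $w^{-1}f$, with $f$ strict and $w$ a weak equivalence.
\item A functor out of it preserves finite colimits if it preserves the initial object and the pushouts along cofibrations.
\end{itemize}
By Lemma \ref{lem:cofcat}, they apply to the source of
\[
\Phi\colon\PP\coalg_{\ge-b}\,[\mathsf W^{-1}]\longrightarrow\Coalg_{\mathscr O}(\Sp)_{\ge-b}.
\]
Colimits in the target are computed in spectra, so $\Phi$ preserves finite colimits. If $\Phi(w^{-1}f)$ is an equivalence, then $f$ is a stable equivalence, so $\Phi$ is conservative. The remaining hypothesis of Lemma \ref{lem:approx} is Theorem \ref{thm:key}.
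\end{proof}

\section{Obstructions to rectification}

\subsection{Levels of homology classes}
Let $X$ be a cofibrant orthogonal spectrum. A class $x\in H_*(X)$ \emph{has level at most $\ell$} if it comes from the counit $F_\ell X_\ell\to X$. Since $H_*(X)=\colim_\ell\widetilde H_{*+\ell}(X_\ell)$, every class has finite level.

A map $\delta\colon F_kS^m\wedge X\to X\wedge X$ induces a bilinear product on $H^*(X)$. We do not assume that it is associative.

\begin{lemma}\label{lem:bound}
Let $\omega$ be a product of homogeneous classes $\xi_1,\dots,\xi_s\in H^*(X)$, with any bracketing. Let $t_1,\dots,t_s\ge0$ be integers such that, for each $i$, one of the following holds:
\begin{enumerate}
\item $t_i=0$;
\item $\xi_i\in H^{-t_i}(X)$;
\item $t_i=1$, and $\xi_i$ restricts to zero on $F_0X_0$.
\end{enumerate}
If $x$ has level at most $\ell$ and $\langle\omega,x\rangle\ne0$, then $t_1+\dots+t_s\le\ell+(s-1)k$.
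\end{lemma}

\begin{proof}
Write $X$ as a retract of a cell complex $Z$, and pull the $\xi_i$ back to $Z$. The cells of level less than $t$ form a subcomplex $Z^{<t}$. Their stable dimensions $m-v$ are greater than $-t$, so $H^{-t}(Z^{<t})=0$. Moreover $Z^{<0}=*$ and $Z^{<1}=F_0Z_0$. In each of the three cases, $\xi_i$ therefore comes from $Z/Z^{<t_i}$. It follows that, up to a shift of degree, the restriction of $\omega$ to $F_\ell X_\ell$ is pulled back along a map
\[
(F_kS^m)^{\wedge(s-1)}\wedge F_\ell X_\ell\longrightarrow X^{\wedge s}\longrightarrow\bigwedge_{i=1}^s Z/Z^{<t_i}.
\]
The source is freely generated in level $\ell+(s-1)k$. The target has only cells of level at least $\sum t_i$, so it is a point in all lower levels. If the inequality fails, the map is constant.
\end{proof}

We shall use two ways of producing coalgebras. First, the dual of an $\E_n$-algebra with dualizable underlying object is an $\E_n$-coalgebra. Second, a non-counital $\E_n$-coalgebra $C$ in the derived category of $\Q$ is also one in $\Sp$, since rational spectra are closed under smash products. Then $\bS\oplus C$ is a counital $\E_n$-coalgebra, by the dual of \cite[\S5.4.4]{HA}.

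\subsection{Operads of spaces}

\begin{proposition}\label{prop:zero}
Let $X$ be cofibrant and let $\delta\colon X\to X\wedge X$ be a map. Suppose that the induced product makes $H^0(X)$ a finite-dimensional semisimple algebra. Then $H^0(X)$ is a product of copies of $\Q$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a simple factor, with unit $e$. Suppose that $e$ restricts to zero on $F_0X_0$. Apply Lemma \ref{lem:bound} to $e=e^s$, with $k=0$ and all $t_i=1$. For $s>\ell$, it shows that $e$ vanishes on the classes of level at most $\ell$. Hence $e=0$, which is absurd.

So there is a point $p\in X_0$ with $e(p)\ne0$, where we view $\widetilde H^0(X_0)$ as functions on $\pi_0X_0$ vanishing at the base point. Since $(X\wedge X)_0=X_0\wedge X_0$, we can write $\delta(p)=p'\wedge p''$. Then
\[
(\xi\eta)(p)=\xi(p')\,\eta(p'')\qquad\text{for all }\xi,\eta\in\Lambda .
\]
This bilinear form is non-zero and has rank one. Its left kernel is thus a right ideal of codimension one. A simple $\Q$-algebra with a one-dimensional module is $\Q$.
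\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $X$ is a strict $\Si\OO$-coalgebra, a point of $\OO(2)$ gives a map $X\to X\wedge X$ representing the comultiplication. The dual of $M_2(\bS)$ is a connective $\E_1$-coalgebra with $H^0=M_2(\Q)$. The $\Q$-linear dual $C$ of the field $\Q(\sqrt{-1})$ is a connective non-counital $\E_\infty$-coalgebra in $\Sp$, with $H^0(C)=\Q(\sqrt{-1})$. The counital coalgebra $\bS\oplus C$ has $H^0=\Q\times\Q(\sqrt{-1})$. Proposition \ref{prop:zero} excludes all three, also after restricting the last two to $\E_n$.
\end{proof}

\subsection{Unbounded coalgebras}
Let $1\le n<\infty$, and recall that $\E_n(2)\simeq S^{n-1}$. For $n=1$, let $\mu\in\pi_0\Si\E_1(2)$ be the class of a point. For $n\ge2$, let $\mu\in\pi_{n-1}\Si\E_n(2)$ be the fundamental class. On the cohomology of an $\E_n$-coalgebra, $\mu$ induces the product if $n=1$ and the Browder bracket if $n\ge2$.

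\begin{lemma}\label{lem:examples}
For infinitely many $t>0$ there is a bounded below $\E_n$-coalgebra $C_t$ with classes $e\in H^{-t}(C_t)$, $f\in H^t(C_t)$ if $n=1$ and $f\in H^{t+2n-2}(C_t)$ if $n\ge 2$, and $h\ne0$, having the following property. For each $N\ge1$, a non-zero multiple of $h$ is a $\mu$-product of $N$ copies of $e$ and $N$ copies of $f$. If $n=1$, every $t>0$ occurs, and $C_t$ is a finite spectrum with cells in dimensions $-t,0,0,t$.
\end{lemma}

\begin{proof}
For $n=1$, take the dual of the endomorphism ring spectrum of $\bS\oplus\bS^t$. Its cohomology is a graded algebra of $2\times2$ matrices. Let $e$ and $f$ be the off-diagonal matrix units. Then $h=ef$ is a non-zero idempotent, and $h=(ef)^N$.

For $n\ge2$, choose an even integer $d\ge n$. Grade $\mathfrak{sl}_2(\Q)$ homologically by placing $e,h,f$ in degrees $d,0,-d$, and then shift it by $1-n$. With the zero product, this is an algebra over the homology of the non-unital $\E_n$-operad. By rational formality (\cite{Tam} for $n=2$ and \cite{FW} for $n\ge3$), it is the homology of a non-unital $\E_n$-algebra over $\Q$. Let $C_t$ be its dual, with a counit adjoined if required, where $t=d+1-n$. Up to non-zero scalars we have $[e,f]=h$ and $[[h,e],f]=h$. The property follows by induction on $N$.
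\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\PP$ be a model of $\E_n$. For some $k$, the class $\mu$ is represented by a map $F_kS^{k+n-1}\to\PP(2)$. On each $X\in\PP\coalg$, the $\mu$-product is then induced by a map $F_kS^{k+n-1}\wedge X\to X\wedge X$.

Suppose that $H^*(X)$ contains classes $e,f,h$ as in Lemma \ref{lem:examples}. Choose $x$ with $\langle h,x\rangle\ne0$, and let it have level at most $\ell$. Lemma \ref{lem:bound} gives
\[
Nt\le\ell+(2N-1)k\qquad\text{for all }N\ge1 .
\]
Hence $t\le2k$. So $C_t$ is not rectifiable over $\PP$ when $t>2k$, which proves (1).

For (2), take the coproduct $\bigoplus_tC_t$, which does not depend on $\PP$. Its cohomology is $\prod_tH^*(C_t)$ with the componentwise $\mu$-product. It therefore contains such classes for arbitrarily large $t$.
\end{proof}

\begin{remark}
Suppose that a model of $\E_1$ rectifies all coalgebras with $\pi_i=0$ for $i<-b$. The proof shows that its binary operation cannot be represented in a level $k<b/2$. Thus the linear dependence on $b$ in \eqref{eq:delay} cannot be improved in order of magnitude. For $b=0$, the level $k=1$ of the binary operation in Example \ref{ex:stasheff} is optimal, by Proposition \ref{prop:zero}.
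\end{remark}

\subsection{Symmetric spectra}

\begin{corollary}\label{cor:symmetric}
Theorems \ref{thm:B} and \ref{thm:C} hold for symmetric spectra of simplicial sets with the projective stable model structure, with simplicial operads in Theorem \ref{thm:B}. In particular, there is a model category satisfying the hypotheses of \cite[Theorem 4.1.8.4]{HA} in which no cofibrant model of $\E_1$ rectifies all $\E_1$-coalgebras.
\end{corollary}

\begin{proof}
Geometric realization followed by prolongation is a symmetric monoidal left Quillen equivalence from symmetric spectra to $\SpO$ \cite{MMSS}. It sends a strict coalgebra with cofibrant underlying spectrum to a strict coalgebra in $\SpO$ with the same image in $\Coalg_{\E_n}(\Sp)$. This proves the first statement. The stable model structure on symmetric spectra is combinatorial, left proper and symmetric monoidal. It satisfies the monoid axiom, and its cofibrations are generated by cofibrations between cofibrant objects \cite{HSS}. These are Lurie's hypotheses.
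\end{proof}

\end{document}
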